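\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}

\newcommand{\R}{\mathbb R}
\newcommand{\dom}{\partial\Omega}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\LL}{\mathcal L}
\newcommand{\E}{\mathcal E}
\newcommand{\W}{\dot W^{1,2}}
\newcommand{\Bes}{\dot B^{2,2}_{1/2}}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\osc}{osc}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Regularity problem via supersolutions]{A short proof of Regularity and planar Neumann solvability for operators satisfying a Carleson condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\LL=\div(A\nabla\cdot)$ be a real elliptic operator above a Lipschitz graph in $\R^n$, and suppose that the oscillation of $A$ on Whitney balls satisfies a Carleson condition of any size. Dindo\v s, Hofmann and Pipher proved that the $L^p$ Regularity problem for $\LL$ is solvable in the range dual to that of the Dirichlet problem for $\LL^*$, and obtained the corresponding result for the Neumann problem when $n=2$.

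We give a short proof of their theorem. It rests on an explicit approximate solution and one Caccioppoli-type inequality for nonnegative supersolutions. The full range of exponents is reached directly, with no perturbation theory, good-$\lambda$ inequalities or extrapolation.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Regularity and Neumann problems for operators $\LL=\div(A\nabla\cdot)$ in a domain
\[
\Omega=\{(x,t)\in\R^{n-1}\times\R:\ t>\phi(x)\},\qquad n\ge2,
\]
with $\phi$ Lipschitz. The matrix $A$ is real, measurable and possibly non-symmetric, and for some $\lambda,\Lambda>0$
\begin{equation}\label{Ellip}
A(X)\xi\cdot\xi\ge\lambda|\xi|^2,\qquad |A(X)\xi|\le\Lambda|\xi|\qquad\text{for a.e. $X$ and all }\xi\in\R^n.
\end{equation}
Writing $\delta(X)=\operatorname{dist}(X,\dom)$, we assume that
\begin{equation}\label{CC}
\frac{\osc_A(X)^2}{\delta(X)}\,dX\ \text{ is a Carleson measure,}
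\end{equation}
where $\osc_A(X)=\sup_{Y,Z\in B(X,\delta(X)/2)}|A(Y)-A(Z)|$.

Conditions of this kind were proposed by Dahlberg. Kenig and Pipher \cite{KP01} showed that they imply solvability of the $L^q$ Dirichlet problem for large $q$; see \cite{DPP} for the form \eqref{CC}. For small Carleson norm and small Lipschitz constant, the Regularity and Neumann problems were solved in \cite{DR} in the plane and in \cite{DPR} in all dimensions. Dindo\v s, Hofmann and Pipher then removed the smallness assumptions, as follows. The definitions are recalled in Section \ref{s2}.

\begin{theorem}[{\cite[Theorem 1.1]{DHP}}]\label{main}
Let $\Omega$ be as above and let $A$ satisfy \eqref{Ellip} and \eqref{CC}.

Let $q_*$ be the infimum of the $q>1$ for which the $L^q$ Dirichlet problem for $\LL^*=\div(A^T\nabla\cdot)$ is solvable, and let $\frac1{p_{reg}}+\frac1{q_*}=1$. Then $p_{reg}\in(1,\infty]$, and the $L^p$ Regularity problem for $\LL$ is solvable whenever $1<p<p_{reg}$.

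If $n=2$, let $q^*$ be the same infimum for $\LL_1=\div(A_1\nabla\cdot)$, where $A_1=A/\det A$, and let $\frac1{p_{neum}}+\frac1{q^*}=1$. Then $p_{neum}\in(1,\infty]$, and the $L^p$ Neumann problem for $\LL$ is solvable whenever $1<p<p_{neum}$.
\end{theorem}

The exponent $p_{reg}$ cannot be increased, because $L^p$ Regularity for $\LL$ always implies $L^{p'}$ Dirichlet solvability for $\LL^*$ (see \cite{KP93} and the references in \cite{F2}). Mourgoglou \cite{M} has recently shown that for $n\ge3$ the Neumann problem can fail for every $p$.

We derive Theorem \ref{main} from two statements in the half-space. The first requires no smoothness of $A$. It reduces the Regularity problem to finding an extension of the datum that is nearly a solution when tested against nonnegative supersolutions.

\begin{theorem}\label{t1}
Let $A$ satisfy \eqref{Ellip} in $\R^n_+$ and let $1<p<\infty$. Suppose there is $C_0$ such that every $f\in\Bes$ with $\nabla f\in L^p$ is the trace of a locally Lipschitz $w\in\W$ satisfying
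\begin{align}
\|N(\nabla w)\|_p&\le C_0\|\nabla f\|_p,\label{ext1}\\
\Big|\int_{\R^n_+}A\nabla w\cdot\nabla v\,dX\Big|&\le C_0\|\nabla f\|_p\,\|N(v)\|_{p'}\label{ext2}
\end{align}
for all nonnegative supersolutions $v\in\W$ of $\LL^*$ with $N(v)\in L^{p'}$. If the $L^{p'}$ Dirichlet problem for $\LL^*$ is solvable, then so is the $L^p$ Regularity problem for $\LL$.
\end{theorem}

The second statement supplies the extension.

\begin{theorem}\label{t2}
Let $A$ and $B=(b_{ij})$ satisfy \eqref{Ellip} in $\R^n_+$, with $B$ locally Lipschitz. Put $a=|A-B|+t|\nabla B|$ and suppose that
\begin{equation}\label{CB}
a\text{ is bounded}\qquad\text{and}\qquad a^2\,\frac{dx\,dt}{t}\ \text{ is a Carleson measure.}
\end{equation}
Then for every $1<p<\infty$ the extension required in Theorem \ref{t1} exists. It is given by
\begin{equation}\label{defw}
w=P_f-\frac t{b_{nn}}\sum_{j<n}b_{nj}\,\partial_jP_f,
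\end{equation}
where $P_f(\cdot,t)$ is the mollification of $f$ at scale $t$.
\end{theorem}

We know of three earlier proofs of Regularity for large Carleson norm. In \cite{DHP} the problem is reduced to block-form operators, which are treated by a rescaling and good-$\lambda$ inequalities for a coupled system. Mourgoglou, Poggi and Tolsa \cite{MPT}, working independently and in much rougher domains, combine a corona decomposition with \cite{DPR}.

The shortest of the three, and the closest to ours, is due to Feneuil \cite{F2}. Its final argument takes two pages, but it is built on three substantial results:
\begin{itemize}
\item the square function and nontangential bounds for the adjoint Poisson problem from \cite{KP95};
\item the Carleson perturbation theorems for the Dirichlet and Regularity problems;
\item the change of variables of \cite{F1}, which normalizes the last row of $A$.
\end{itemize}
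It yields one exponent $p$, and the range in Theorem \ref{main} then requires the extrapolation results of \cite{Sh,DK}. None of these results is used here. We quote only the classical facts collected in Section \ref{s2}. Even the Dirichlet theorem of \cite{KP01}, which is needed for $p_{reg}>1$, follows in a few lines from our main lemma (Corollary \ref{cD}).

The saving comes from dualizing $(u-w)/t$, where $u$ is the solution, instead of a gradient. The adjoint equation then has a scalar source, and splitting the source by sign produces nonnegative supersolutions. The maximum principle bounds these by a single solution of the Dirichlet problem. Increasing concave functions of them are again supersolutions, so their gradients can be estimated one level set at a time, without sawtooth domains.

Several ingredients are borrowed. Comparing $u$ with a simpler function by means of an adjoint Poisson problem is the scheme of \cite{KP95}, followed also in \cite{DHP,MPT,F2,PPU}; for the dyadic form of the duality see \cite{HR}. Lemma \ref{lpot} is a version of the easy half of the comparison between Green function and elliptic measure in \cite{CFMS}. The weight $t/b_{nn}$ and the exchange of derivatives in Lemma \ref{lhor} come from \cite{KP01,DPP}, and the logarithmic test function from Moser \cite{Mo}. The correction term in \eqref{defw} may be viewed as a first order substitute for the change of variables of \cite{F1}. The reductions in Section \ref{s5} are standard and appear also in \cite{DHP}.

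\section{Background and definitions}\label{s2}

Suprema of measurable functions are essential suprema, $\sigma$ is surface measure, $M$ is the Hardy--Littlewood maximal operator on $\R^{n-1}$, and $p'=p/(p-1)$. Implicit constants depend only on $n$, the exponents, and the constants in the hypotheses.

\begin{definition}
A measure $\mu$ on $\Omega$ is Carleson if $\mu(\Omega\cap B(Z,r))\le Cr^{n-1}$ for all $Z\in\dom$ and $r>0$. For a function $G$, we write $\|G\|_{CM}^2$ for the best constant $C$ when $d\mu=|G|^2\delta^{-1}dX$.
\end{definition}

\begin{definition}
For $Z\in\dom$ let $\Gamma(Z)=\{X\in\Omega:|X-Z|<(1+\alpha)\delta(X)\}$, and set
\begin{gather*}
N(F)(Z)=\sup_{\Gamma(Z)}|F|,\qquad
\widetilde N(F)(Z)=\sup_{X\in\Gamma(Z)}\Big(\fint_{B(X,\delta(X)/2)}|F|^2\Big)^{1/2},\\
\mathcal A(F)(Z)=\Big(\int_{\Gamma(Z)}|F|^2\delta^{-n}dX\Big)^{1/2}.
\end{gather*}
\end{definition}

Different apertures $\alpha>0$ give equivalent $L^p$ norms.

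Let $\W=\{u\in W^{1,2}_{loc}(\Omega):\nabla u\in L^2(\Omega)\}$. Its trace space $\Bes$ consists of the $f$ on $\dom$ with $\iint|f(Y)-f(Z)|^2|Y-Z|^{-n}d\sigma\,d\sigma<\infty$. Let $\W_0$ be the subspace of functions with zero trace. We recall that
\[
\W_0=\{u\in\W:u/\delta\in L^2\},
\]
that Hardy's inequality $\|u/\delta\|_2\lesssim\|\nabla u\|_2$ holds on $\W_0$, and that $C_c^\infty(\Omega)$ is dense in it. Put
\[
\E(u,v)=\int_\Omega A\nabla u\cdot\nabla v\,dX.
\]
By the Lax--Milgram lemma, each $f\in\Bes$ is the trace of a unique \emph{energy solution} of $\LL u=0$, that is, a function $u\in\W$ with $\E(u,\varphi)=0$ for all $\varphi\in\W_0$. The energy solution for $\LL^*$ is denoted by $Hf$, so that $\E(\varphi,Hf)=0$. We call $v\in\W$ a \emph{supersolution of $\LL^*$} if $\E(\varphi,v)\ge0$ whenever $0\le\varphi\in\W_0$.

\begin{definition}
Let $1<p<\infty$.
\begin{enumerate}
\item The $L^p$ Dirichlet problem for $\LL$ is solvable if the energy solution satisfies $\|N(u)\|_p\lesssim\|f\|_p$ for all $f\in\Bes\cap L^p$.
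\item The $L^p$ Regularity problem is solvable if the energy solution satisfies $\|\widetilde N(\nabla u)\|_p\lesssim\|\nabla_Tf\|_p$ for all $f\in\Bes$ with tangential gradient $\nabla_Tf\in L^p$.
\item The $L^p$ Neumann problem is solvable if $\|\widetilde N(\nabla u)\|_p\lesssim\|f\|_p$ whenever $u\in\W$, $f\in L^p$ and $\E(u,\eta)=\int_{\dom}f\eta\,d\sigma$ for all $\eta\in C_c^\infty(\R^n)$.
\end{enumerate}
\end{definition}

By density and Fatou's lemma, it is enough in (1) to consider compactly supported Lipschitz data.

From here until Section \ref{s5} we take $\Omega=\R^n_+$, so that $\delta=t$. For a cube $Q\subset\R^{n-1}$ with center $x_Q$ and side $\ell=\ell(Q)$, let
\[
X_Q=(x_Q,\ell),\qquad U_Q=Q\times(\ell/2,\ell],\qquad W_Q=2Q\times(\ell/4,2\ell).
\]
Fix a smooth $\zeta_Q$ with $\one_Q\le\zeta_Q\le\one_{2Q}$ and $|\nabla\zeta_Q|\lesssim1/\ell$. We choose $\alpha=\alpha(n)$ so that $W_Q\subset\Gamma(x)$ for all $x\in Q$. If $X\in\Gamma(x)$, then $B(X,\delta(X)/2)$ is covered by boundedly many $U_Q$ with $Q$ dyadic, $\ell(Q)\approx\delta(X)$ and $x\in CQ$. Hence
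\begin{equation}\label{dyad}
\widetilde N(F)\lesssim M(N_dF),\qquad\text{where}\quad N_dF=\sup_{Q\text{ dyadic}}\Big(\fint_{U_Q}|F|^2\Big)^{1/2}\one_Q.
\end{equation}

The next two lemmas contain the results that we quote. The first holds for every matrix satisfying \eqref{Ellip}.

\begin{lemma}\label{lell}
\begin{enumerate}
\item[(a)] If $\LL u=0$ and $c\in\R$, then
\[
\Big(\fint_{U_Q}|\nabla u|^2\Big)^{1/2}\lesssim\frac1{\ell(Q)}\fint_{W_Q}|u-c|.
\]
\item[(b)] If $-\LL^*v=h$ in $B(X,2r)$, then
\[
\sup_{B(X,r)}|v|\lesssim\Big(\fint_{B(X,2r)}v^2\Big)^{1/2}+r^2\|h\|_\infty.
\]
\item[(c)] If $\gamma\ge0$ is Lipschitz and compactly supported, then $H\gamma\ge0$ and $H\gamma\approx H\gamma(X_Q)$ on $W_Q$. Moreover $H\zeta_Q\gtrsim1$ on $W_Q$.
\item[(d)] Let $\omega^X$ be the elliptic measure of $\LL^*$, so that $H\gamma(X)=\int\gamma\,d\omega^X$ for $\gamma$ as in {\rm(c)}. Suppose that for each $\varepsilon>0$ there is $s>0$ such that, for all cubes $Q$ and compact $K\subset Q$,
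\[
\omega^{X_Q}(K)<s\quad\Longrightarrow\quad|K|\le\varepsilon|Q|.
\]
Then the $L^q$ Dirichlet problem for $\LL^*$ is solvable for some $q<\infty$.
\end{enumerate}
\end{lemma}

Parts (a) and (b) are the inequalities of Caccioppoli and Moser. Part (c) follows from the maximum principle, Harnack's inequality, and the boundary H\"older estimate for $1-H\zeta_Q$. See \cite[Chapter 8]{GT} and \cite[Chapter 4]{HL}. Part (d) is the usual $A_\infty$ criterion \cite[Chapter 1]{K}; see \cite{KKoPT,KKiPT} for non-symmetric operators. It is used only in Corollary \ref{cD}. Note also that Dirichlet solvability in $L^q$ implies solvability in $L^r$ for $r>q$, since $|H\gamma|^{r/q}\le H(|\gamma|^{r/q})$ by Jensen's inequality.

\begin{lemma}\label{lha}
For measurable functions on $\R^n_+$,
\begin{align}
\int_{\R^n_+}|FG_1G_2|\,\frac{dX}t&\lesssim\|G_1\|_{CM}\|G_2\|_{CM}\int_{\R^{n-1}}N(F)\,dx,\label{carl}\\
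\int_{\R^n_+}|FG|\,\frac{dX}t&\lesssim\|G\|_{CM}\int_{\R^{n-1}}\mathcal A(F)\,dx.\label{tent}
\end{align}
If $\kappa\in C_c^\infty(\R^{n-1})$ has integral zero and $\kappa_t=t^{1-n}\kappa(\cdot/t)$, then
\begin{equation}\label{LP}
\|\mathcal A(\kappa_t*g)\|_p\lesssim\|g\|_p\quad(1<p<\infty),\qquad\|\kappa_t*g\|_{CM}\lesssim\|g\|_\infty.
\end{equation}
\end{lemma}

Inequality \eqref{carl} is Carleson's lemma \cite[Chapter II]{St} for the measure $|G_1G_2|\,dX/t$, which is Carleson by Cauchy--Schwarz. Inequality \eqref{tent} is \cite[Theorem 1]{CMS}, and \eqref{LP} is Littlewood--Paley theory \cite[Chapters I and IV]{St}.

Finally we record the properties of the mollification. Fix an even function $\vartheta\in C_c^\infty(\R^{n-1})$, supported in the unit ball, with integral $1$. Put
\[
P_f(x,t)=(\vartheta_t*f)(x),\qquad R_f=|\partial_tP_f|+t|\nabla^2P_f|.
\]
We have $\nabla_xP_f=\vartheta_t*\nabla f$ and $\partial_tP_f=-\sum_j(y_j\vartheta)_t*\partial_jf$. For any kernel $\kappa$, we also have $t\partial_j\kappa_t=(\partial_j\kappa)_t$ for $j<n$ and $t\partial_t\kappa_t=-(\div(y\kappa))_t$. Thus $\partial_tP_f$ and the entries of $t\nabla^2P_f$ are sums of terms $\kappa_t*\partial_jf$ with $\int\kappa=0$. The maximal theorem and \eqref{LP} give
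\begin{align}
\|N(|\nabla_xP_f|+R_f)\|_p+\|\mathcal A(R_f)\|_p&\lesssim\|\nabla f\|_p\qquad(1<p<\infty),\label{Pp}\\
\|R_f\|_\infty+\|R_f\|_{CM}&\lesssim\|\nabla f\|_\infty.\label{Pinf}
\end{align}
Differentiating only the kernel, we also get
\[
(|\nabla_xP_f|+R_f)^2(x,t)\lesssim t^{-n-1}\int_{|y-x|<t}|f(y)-f(x)|^2dy.
\]
Integration in $t$ and $x$ shows that
\begin{equation}\label{P2}
|\nabla_xP_f|+R_f\in L^2(\R^n_+)\qquad\text{if }f\in\Bes.
\end{equation}
In that case $P_f\in\W$, and its trace is $f$.

\section{Proof of Theorem \ref{t1}: reduction to supersolutions}\label{s3}

We first bound the potential of a source carried by one Whitney box.

\begin{lemma}\label{lpot}
Let $0\le h\le\ell(Q)^{-2}\one_{W_Q}$. There is $v\in\W_0$ with $\E(\varphi,v)=\int h\varphi$ for all $\varphi\in\W_0$, and it satisfies $0\le v\lesssim H\zeta_Q$ in all of $\R^n_+$.
\end{lemma}

\begin{proof}
Rescale so that $\ell(Q)=1$. Hardy's inequality gives $|\int h\varphi|\lesssim\|\nabla\varphi\|_2$. So $v$ exists by the Lax--Milgram lemma, and $\|v/t\|_2\lesssim\|\nabla v\|_2\lesssim1$. Testing with the negative part of $v$ shows that $v\ge0$.

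By Lemma \ref{lell}(b), $v\lesssim1$ on $W_Q$. By Lemma \ref{lell}(c), it follows that $v\le CH\zeta_Q$ on $W_Q$. The function $\varphi=\max(v-CH\zeta_Q,0)$ therefore vanishes on $W_Q$, and it belongs to $\W_0$ because $0\le\varphi\le v$. Consequently
\[
\E(\varphi,\varphi)=\E(\varphi,v-CH\zeta_Q)=\int h\varphi=0,
\]
and $\varphi=0$.
\end{proof}

Let $f$ and $w$ be as in Theorem \ref{t1}, and let $u$ be the energy solution with trace $f$. Set
\[
z=u-w\in\W_0,\qquad z_Q=\frac1{\ell(Q)}\fint_{W_Q}|z|.
\]
Lemma \ref{lell}(a), with $c=w(X_Q)$, gives
\[
N_d(\nabla u)\lesssim\sup_{Q\text{ dyadic}}z_Q\one_Q+N(\nabla w).
\]
By \eqref{dyad}, \eqref{ext1} and monotone convergence, it suffices to prove that
\begin{equation}\label{goal}
\|m\|_p\lesssim\|\nabla f\|_p,\qquad\text{where}\quad m=\max_{Q\in\mathcal F}z_Q\one_Q,
\end{equation}
uniformly over finite families $\mathcal F$ of dyadic cubes. All sums below run over $Q\in\mathcal F$.

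Choose disjoint measurable sets $E_Q\subset Q$ with $m=\sum z_Q\one_{E_Q}$, and define
\[
c_Q=z_Q^{p-1}\frac{|E_Q|}{|Q|},\qquad h=\sum c_Q\,\ell(Q)^{-2}\one_{W_Q},\qquad\gamma=\sum c_Q\,\zeta_Q.
\]
Since $|W_Q|\approx\ell(Q)|Q|$,
\begin{equation}\label{lin}
\|m\|_p^p=\sum c_Qz_Q|Q|\approx\int_{\R^n_+}|z|\,h\,dX.
\end{equation}
For $0\le F\in L^p(\R^{n-1})$ we have
\[
\int\gamma F\lesssim\sum z_Q^{p-1}|E_Q|\fint_{2Q}F\lesssim\int m^{p-1}MF\lesssim\|m\|_p^{p-1}\|F\|_p,
\]
and hence $\|\gamma\|_{p'}\lesssim\|m\|_p^{p-1}$.

Let $v_+,v_-\in\W_0$ be defined by
\[
\E(\varphi,v_\pm)=\int_{\{\pm z>0\}}h\varphi\,dX\qquad\text{for all }\varphi\in\W_0.
\]
These are supersolutions of $\LL^*$. Applying Lemma \ref{lpot} to each term of the source and summing, we get $0\le v_\pm\lesssim H\gamma$. Solvability of the $L^{p'}$ Dirichlet problem for $\LL^*$ now gives
\[
\|N(v_\pm)\|_{p'}\lesssim\|N(H\gamma)\|_{p'}\lesssim\|\gamma\|_{p'}\lesssim\|m\|_p^{p-1}.
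\]
Take $\varphi=z$ in the definition of $v_\pm$. Since $\E(u,v_\pm)=0$, we conclude from \eqref{lin} and \eqref{ext2} that
\[
\|m\|_p^p\approx\E(z,v_+-v_-)=\E(w,v_-)-\E(w,v_+)\lesssim\|\nabla f\|_p\|m\|_p^{p-1}.
\]
As $\mathcal F$ is finite, $\|m\|_p<\infty$, and \eqref{goal} follows. \qed

\section{Proof of Theorem \ref{t2}: the approximate solution}\label{s4}

In this section $A$, $B$ and $a$ are as in Theorem \ref{t2}, and integrals with no stated domain are over $\R^n_+$. We shall use the following integration by parts twice.

\begin{lemma}\label{lhor}
Let $V$ be a locally Lipschitz vector field on $\R^n_+$ with $V_n=0$ and $|V|+t|\nabla V|\in L^2$. Then for all $v\in\W$,
\[
\Big|\int V\cdot\nabla v\Big|\lesssim\int t|\nabla V||\nabla v|.
\]
\end{lemma}

\begin{proof}
Let $j<n$. The identity $\int\partial_t\varphi\,\partial_jv=\int\partial_j\varphi\,\partial_tv$ holds for $\varphi\in C_c^\infty(\R^n_+)$, and by density for $\varphi=tV_j\in\W_0$. For this $\varphi$ it reads
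\[
\int V_j\,\partial_jv=\int t\,(\partial_jV_j\,\partial_tv-\partial_tV_j\,\partial_jv).\qedhere
\]
\end{proof}

The next inequality is the main lemma of the paper.

\begin{lemma}\label{lkey}
Let $v\in\W$ be a nonnegative supersolution of $\LL^*$. Let $\theta=\Phi(v)$, where $\Phi(s)$ is either $1-e^{-s}$ or $\log(1+s)$. Then for every cube $Q$,
\[
\int_Q\Tr\theta\,dx+\int_{Q\times(0,\ell(Q))}t|\nabla\theta|^2\,dX\lesssim|Q|\Big(1+\sup_{W_Q}\theta\Big).
\]
\end{lemma}

\begin{proof}
In both cases $\Phi'$ and $\Phi''$ are bounded on $[0,\infty)$, and there
\[
\Phi\ge0,\qquad\Phi'\ge0,\qquad\Phi''\le-(\Phi')^2.
\]
Let $\eta(x,t)=\zeta_Q(x)\chi(t/\ell(Q))$, where $\chi$ is smooth on $[0,\infty)$ and $\one_{[0,1]}\le\chi\le\one_{[0,2]}$. Put
\[
\psi=\frac{t\eta^2}{b_{nn}},\qquad a_\eta=a\eta+t|\nabla\eta|,\qquad I=\int t\eta^2|\nabla\theta|^2<\infty.
\]
By \eqref{CB}, $\int a_\eta^2\,dX/t\lesssim|Q|$.

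The functions $\psi/t$ and $\nabla\psi$ are bounded and have bounded support, so $0\le\psi\Phi'(v)\in\W_0$. Using this test function we find
\[
0\le\E(\psi\Phi'(v),v)\le\int A\nabla\psi\cdot\nabla\theta-\int\psi\,A\nabla\theta\cdot\nabla\theta,
\]
and therefore
\begin{equation}\label{test}
\frac\lambda\Lambda\,I\le\int A\nabla\psi\cdot\nabla\theta.
\end{equation}

Write $A\nabla\psi=\eta^2e_n+V+Y$, where
\[
V=\eta^2\Big(\frac{Be_n}{b_{nn}}-e_n\Big),\qquad
Y=\frac{\eta^2}{b_{nn}}(A-B)e_n+tA\nabla\Big(\frac{\eta^2}{b_{nn}}\Big).
\]
Then $V_n=0$ and $t|\nabla V|+|Y|\lesssim\eta\,a_\eta$. Lemma \ref{lhor} and Cauchy--Schwarz give
\[
\Big|\int(V+Y)\cdot\nabla\theta\Big|\lesssim\int a_\eta\,\eta|\nabla\theta|\lesssim|Q|^{1/2}I^{1/2}.
\]
In the remaining term we integrate by parts. Since $\partial_t\eta$ vanishes a.e.\ outside $W_Q$,
\begin{align*}
\int\eta^2\partial_t\theta&=-\int_{\R^{n-1}}\zeta_Q^2\Tr\theta\,dx-\int\theta\,\partial_t(\eta^2)\\
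&\le-\int_Q\Tr\theta\,dx+C|Q|\sup_{W_Q}\theta.
\end{align*}
We insert both estimates in \eqref{test} and absorb $I^{1/2}$ by Young's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Let $f\in\Bes$ with $\nabla f\in L^p$. Write
\[
g=\nabla_xP_f,\qquad\beta=-\frac1{b_{nn}}\sum_{j<n}b_{nj}g_j,\qquad w=P_f+t\beta.
\]
Then $|\beta|\lesssim|g|$ and $t|\nabla\beta|\lesssim a|g|+R_f$. By \eqref{P2} we have $t\beta\in\W_0$, so $w\in\W$ has trace $f$. Regarding $(g,\beta)$ as a vector in $\R^n$, we have
\begin{equation}\label{gradw}
|\nabla w-(g,\beta)|=|(\partial_tP_f)e_n+t\nabla\beta|\lesssim a|g|+R_f.
\end{equation}
In particular $|\nabla w|\lesssim|g|+R_f$, and \eqref{ext1} follows from \eqref{Pp}.

The function $\beta$ was chosen so that the vector field $V=B\,(g,\beta)$ has $V_n=0$. By \eqref{gradw} and the product rule,
\[
|A\nabla w-V|+t|\nabla V|\lesssim a|g|+R_f.
\]
Lemma \ref{lhor} applies because of \eqref{P2}, and it gives
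\begin{equation}\label{almost}
|\E(w,v)|\lesssim\int(a|g|+R_f)\,|\nabla v|\qquad\text{for all }v\in\W.
\end{equation}

Now let $v$ be a nonnegative supersolution of $\LL^*$. For $k\in\mathbb Z$ put
\[
D_k=\{2^k<v\le2^{k+1}\},\qquad\theta_k=1-\exp(-2^{-k}v).
\]
Since $\theta_k\le1$, Lemma \ref{lkey} applied to $2^{-k}v$ shows that $\|t\nabla\theta_k\|_{CM}\lesssim1$, uniformly in $k$. On $D_k$ we have $|\nabla v|\le e^22^k|\nabla\theta_k|$. Hence, by \eqref{carl} and \eqref{tent},
\begin{align*}
\int_{D_k}(a|g|+R_f)|\nabla v|
&\lesssim2^k\int\big(a|g|\one_{D_k}+R_f\one_{D_k}\big)\,|t\nabla\theta_k|\,\frac{dX}t\\
&\lesssim2^k\int_{\R^{n-1}}\big(N(g\one_{D_k})+\mathcal A(R_f\one_{D_k})\big)\,dx\\
&\le2^k\int_{\{N(v)>2^k\}}\big(N(g)+\mathcal A(R_f)\big)\,dx.
\end{align*}
The last step holds because $\Gamma(x)\cap D_k$ is a null set when $N(v)(x)\le2^k$.

We sum over $k$, noting that $\nabla v=0$ a.e.\ on $\{v=0\}$ and that $\sum_k2^k\one_{\{N(v)>2^k\}}\le2N(v)$. With \eqref{almost} and \eqref{Pp}, this yields
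\[
|\E(w,v)|\lesssim\int_{\R^{n-1}}\big(N(g)+\mathcal A(R_f)\big)N(v)\,dx\lesssim\|\nabla f\|_p\|N(v)\|_{p'},
\]
which is \eqref{ext2}.
\end{proof}

The logarithmic case of Lemma \ref{lkey} recovers the theorem of Kenig and Pipher \cite{KP01}.

\begin{corollary}\label{cD}
Under the hypotheses of Theorem \ref{t2}, the $L^q$ Dirichlet problem for $\LL^*$ is solvable for some $q<\infty$.
\end{corollary}

\begin{proof}
Let $K\subset Q$ be compact with $\omega^{X_Q}(K)<s$. Choose a compactly supported Lipschitz $\gamma\ge\one_K$ with $H\gamma(X_Q)<s$. By Lemma \ref{lell}(c), $v=H\gamma/s$ satisfies $v\lesssim1$ on $W_Q$. Lemma \ref{lkey} with $\theta=\log(1+v)$ then gives
\[
|K|\log(1+1/s)\lesssim|Q|.
\]
Thus Lemma \ref{lell}(d) applies.
\end{proof}

\section{The Regularity and Neumann problems above a graph}\label{s5}

We now prove Theorem \ref{main}. Let $\Omega$ and $A$ be as in its statement.

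\medskip
\noindent{\it Smoothing the coefficients.}
Take a Whitney partition of unity $\{\chi_i\}$ of $\Omega$, subordinate to boundedly overlapping balls $S_i=B(X_i,\delta(X_i)/10)$, with $|\nabla\chi_i|\lesssim1/\delta(X_i)$. Let $\bar A_i$ be the mean of $A$ on $S_i$ and put $B=\sum\chi_i\bar A_i$. This matrix is smooth and satisfies \eqref{Ellip}. If $X\in S_i$, then $S_i\subset B(X,\delta(X)/2)$, so $|\bar A_i-A|\le\osc_A$ a.e.\ on $S_i$. From
\[
B-A=\sum\chi_i\,(\bar A_i-A),\qquad\partial_jB=\sum(\partial_j\chi_i)(\bar A_i-A)
\]
we obtain $|A-B|+\delta|\nabla B|\lesssim\osc_A\lesssim1$.

\medskip
\noindent{\it Flattening the boundary.}
We use the map of Dahlberg, Kenig--Stein and Ne\v cas (see \cite{D}),
\[
\rho(x,t)=\big(x,\ c_0t+P_\phi(x,t)\big),\qquad c_0=1+\|\partial_tP_\phi\|_\infty.
\]
Its last component is Lipschitz, equals $\phi(x)$ at $t=0$, and has $t$-derivative at least $1$. So $\rho$ is a bi-Lipschitz map of $\overline{\R^n_+}$ onto $\overline\Omega$, and $\delta\circ\rho\approx t$. With $J=D\rho$, the form $\E$ pulls back to the form of the elliptic matrix
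\[
\hat A=(\det J)\,J^{-1}(A\circ\rho)J^{-T}.
\]
Define $\hat B$ from $B$ in the same way. Since $t|\nabla J|\lesssim R_\phi$,
\[
|\hat A-\hat B|+t|\nabla\hat B|\lesssim\osc_A\circ\rho+R_\phi.
\]
By \eqref{CC} and \eqref{Pinf}, the pair $\hat A,\hat B$ satisfies \eqref{CB}.

Composition with $\rho$ preserves energy solutions, both of the operator and of its adjoint. The maps $\rho$ and $\rho^{-1}$ send cones into wider cones, and each Whitney ball into a union of boundedly many Whitney balls of comparable size. Therefore the Dirichlet and Regularity problems in $\Omega$ are equivalent, at each exponent, to the pulled-back problems in $\R^n_+$.

\medskip
\noindent{\it The Regularity problem.}
Corollary \ref{cD} gives $q_*<\infty$, that is, $p_{reg}>1$. If $1<p<p_{reg}$, then $p'>q_*$, so the $L^{p'}$ Dirichlet problem for $\LL^*$ is solvable. By Theorems \ref{t1} and \ref{t2}, applied to $\hat A$, the $L^p$ Regularity problem for $\LL$ is solvable.

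\medskip
\noindent{\it The Neumann problem when $n=2$.}
We pass to the conjugate solution, following Kenig and Rule \cite{KR}. Since $\lambda^2\le\det A\le\Lambda^2$, the matrix $A_1^T=A^T/\det A$ satisfies \eqref{Ellip} and \eqref{CC} with new constants. By the part already proved, $p_{neum}>1$ and the $L^p$ Regularity problem for $\LL_1^*$ is solvable for $1<p<p_{neum}$.

Fix such a $p$, and let $u\in\W$ solve the Neumann problem with datum $f\in L^p$. The field $A\nabla u\in L^2$ is divergence free and $\Omega$ is simply connected. Hence there is $\tilde u\in\W$ with
\[
A\nabla u=O\nabla\tilde u,\qquad O=\begin{bmatrix}0&-1\\1&0\end{bmatrix}.
\]
Because $O^TA^{-1}O=A_1^T$, the field $A_1^T\nabla\tilde u=O^T\nabla u$ is divergence free. So $\tilde u$ is the energy solution for $\LL_1^*$ with trace $\tilde f=\Tr\tilde u$.

Let $\partial_T$ be the arclength derivative along $\dom$ in the direction of increasing $x$. For $\eta\in C_c^\infty(\R^2)$, Green's formula gives
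\[
\int_{\dom}f\eta\,d\sigma=\int_\Omega O\nabla\tilde u\cdot\nabla\eta\,dX=\int_{\dom}\tilde f\,\partial_T\eta\,d\sigma.
\]
Thus $\partial_T\tilde f=-f\in L^p$. Since $|\nabla u|\approx|\nabla\tilde u|$, we conclude that
\[
\|\widetilde N(\nabla u)\|_p\approx\|\widetilde N(\nabla\tilde u)\|_p\lesssim\|\partial_T\tilde f\|_p=\|f\|_p.
\]
Theorem \ref{main} is proved. \qed

\begin{thebibliography}{99}

\bibitem{CFMS} L. Caffarelli, E. Fabes, S. Mortola, S. Salsa, {\it Boundary behavior of nonnegative solutions of elliptic operators in divergence form}, Indiana Univ. Math. J. 30 (1981), 621--640.

\bibitem{CMS} R. Coifman, Y. Meyer, E. M. Stein, {\it Some new function spaces and their applications to harmonic analysis}, J. Funct. Anal. 62 (1985), 304--335.

\bibitem{D} B. E. J. Dahlberg, {\it Poisson semigroups and singular integrals}, Proc. Amer. Math. Soc. 97 (1986), 41--48.

\bibitem{DHP} M. Dindo\v s, S. Hofmann, J. Pipher, {\it Regularity and Neumann problems for operators with real coefficients satisfying Carleson conditions}, J. Funct. Anal. 285 (2023); arXiv:2207.10366.

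\bibitem{DK} M. Dindo\v s, J. Kirsch, {\it The regularity problem for elliptic operators with boundary data in Hardy--Sobolev space $HS^1$}, Math. Res. Lett. 19 (2012), 699--717.

\bibitem{DPP} M. Dindo\v s, S. Petermichl, J. Pipher, {\it The $L^p$ Dirichlet problem for second order elliptic operators and a $p$-adapted square function}, J. Funct. Anal. 249 (2007), 372--392.

\bibitem{DPR} M. Dindo\v s, J. Pipher, D. Rule, {\it Boundary value problems for second-order elliptic operators satisfying a Carleson condition}, Comm. Pure Appl. Math. 70 (2017), 1316--1365.

\bibitem{DR} M. Dindo\v s, D. Rule, {\it Elliptic equations in the plane satisfying a Carleson measure condition}, Rev. Mat. Iberoam. 26 (2010), 1013--1034.

\bibitem{F1} J. Feneuil, {\it A change of variable for Dahlberg--Kenig--Pipher operators}, arXiv:2106.13152.

\bibitem{F2} J. Feneuil, {\it An alternative proof of the $L^p$-regularity problem for Dahlberg--Kenig--Pipher operators on $\R^n_+$}, arXiv:2310.00645.

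\bibitem{GT} D. Gilbarg, N. Trudinger, {\it Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.

\bibitem{HL} Q. Han, F. Lin, {\it Elliptic partial differential equations}, 2nd ed., Courant Lecture Notes 1, Amer. Math. Soc., 2011.

\bibitem{HR} T. Hyt\"onen, A. Ros\'en, {\it On the Carleson duality}, Ark. Mat. 51 (2013), 293--313.

\bibitem{K} C. Kenig, {\it Harmonic analysis techniques for second order elliptic boundary value problems}, CBMS Regional Conf. Ser. Math. 83, Amer. Math. Soc., 1994.

\bibitem{KKiPT} C. Kenig, B. Kirchheim, J. Pipher, T. Toro, {\it Square functions and the $A_\infty$ property of elliptic measures}, J. Geom. Anal. 26 (2016), 2383--2410.

\bibitem{KKoPT} C. Kenig, H. Koch, J. Pipher, T. Toro, {\it A new approach to absolute continuity of elliptic measure, with applications to non-symmetric equations}, Adv. Math. 153 (2000), 231--298.

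\bibitem{KP93} C. Kenig, J. Pipher, {\it The Neumann problem for elliptic equations with nonsmooth coefficients}, Invent. Math. 113 (1993), 447--509.

\bibitem{KP95} C. Kenig, J. Pipher, {\it The Neumann problem for elliptic equations with nonsmooth coefficients. II}, Duke Math. J. 81 (1995), 227--250.

\bibitem{KP01} C. Kenig, J. Pipher, {\it The Dirichlet problem for elliptic equations with drift terms}, Publ. Mat. 45 (2001), 199--217.

\bibitem{KR} C. Kenig, D. Rule, {\it The regularity and Neumann problem for non-symmetric elliptic operators}, Trans. Amer. Math. Soc. 361 (2009), 125--160.

\bibitem{Mo} J. Moser, {\it On Harnack's theorem for elliptic differential equations}, Comm. Pure Appl. Math. 14 (1961), 577--591.

\bibitem{M} M. Mourgoglou, {\it On the $L^p$-Neumann problem for divergence form elliptic equations in the upper half-space}, arXiv:2611.24808.

\bibitem{MPT} M. Mourgoglou, B. Poggi, X. Tolsa, {\it Solvability of the Poisson--Dirichlet problem with interior data in $L^{p'}$-Carleson spaces and its applications to the $L^p$-regularity problem}, arXiv:2207.10554.

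\bibitem{PPU} M. Pasquariello, J. Pipher, M. Ulmer, {\it The $L^p$ regularity problem for elliptic operators with transversally independent coefficients and BMO antisymmetric part}, arXiv:2611.41677.

\bibitem{Sh} Z. Shen, {\it A relationship between the Dirichlet and regularity problems for elliptic equations}, Math. Res. Lett. 14 (2007), 205--213.

\bibitem{St} E. M. Stein, {\it Harmonic analysis: real-variable methods, orthogonality, and oscillatory integrals}, Princeton Univ. Press, 1993.

\end{thebibliography}
\end{document}
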